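# A short proof of the multi-valued Campanato theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minter extended Campanato's integral criterion for $C^{\ell,\alpha}$ regularity to Almgren's $Q$-valued functions. We prove his theorem in full, without its convexity assumption, from one elementary lemma and two geometric series. As a supplement, we give a direct proof of boundary regularity for the multi-valued harmonic functions to which he applied it.

## 1. The theorem

For $a=(a_1,\dots,a_Q)\in(\mathbb R^m)^Q$, let $[a]\in\mathcal A_Q(\mathbb R^m)$ be the corresponding unordered $Q$-tuple. The metric on $\mathcal A_Q(\mathbb R^m)$ is
$$\mathcal G([a],[b])=\min_{\sigma\in S_Q}|\sigma a-b|,$$
where $\sigma$ permutes the $Q$ components. Let $V_k$ be the vector space of polynomials $\mathbb R^n\to(\mathbb R^m)^Q$ of degree at most $k$. The $Q$-valued polynomials of degree at most $k$ are the maps $[P]$ with $P\in V_k$.

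A bounded domain $\Omega\subset\mathbb R^n$ of diameter $d$ is *$A$-weighted*, where $A>0$, if $|\Omega\cap B_r(x)|\ge Ar^n$ for all $x\in\overline\Omega$ and $0<r\le d$. Fix $q\in[1,\infty)$ and $\lambda>n$, and put $s=(\lambda-n)/q$. Define
$$\delta_{x,r}(f,g)=\Big(r^{-n}\int_{\Omega\cap B_r(x)}\mathcal G(f,g)^q\Big)^{1/q},\qquad N_k(u)=\sup_{x\in\overline\Omega,\ 0<r\le d}\ r^{-s}\inf_{P\in V_k}\delta_{x,r}(u,[P]).$$
Thus $N_k(u)$ is the seminorm $|||u|||_{k,q,\lambda}$ of [M]. The Campanato space $\mathcal L^{q,\lambda}_k$ consists of the $u\in L^q(\Omega;\mathcal A_Q(\mathbb R^m))$ with $N_k(u)<\infty$. Its "norm" is $(\|u\|_{L^q}^q+N_k(u)^q)^{1/q}$.

A $Q$-valued function $f$ is *differentiable* at $x$ if there is $P\in V_1$ with $f(x)=[P(x)]$ and $\mathcal G(f(y),[P(y)])=o(|y-x|)$. Its derivative is $Df(x)=[DP]$. Its jet $jf(x)$ is the unordered tuple of pairs $(P_i(x),DP_i)$. One can define $C^{\ell,\alpha}$ by iterating either $D$ or $j$, and our proof covers both definitions. The seminorm $[u]_{\ell,\alpha}$ is the $\alpha$-Hölder constant of $D^\ell u$.

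**Theorem 1.** *Let $\Omega$ be $A$-weighted, and suppose $s=\ell+\alpha$ with $\ell\in\{0,\dots,k\}$ and $0<\alpha<1$. Then every $u\in\mathcal L_k^{q,\lambda}$ has a representative in $C^{\ell,\alpha}(\overline\Omega;\mathcal A_Q(\mathbb R^m))$, and*
$$[u]_{\ell,\alpha}\le C\,N_\ell(u),\qquad N_k(u)\le N_\ell(u)\le C\big(N_k(u)+d^{-\lambda/q}\|u\|_{L^q}\big),$$
*where $C=C(n,m,k,q,Q,A,\lambda)$. In particular $\mathcal L_k^{q,\lambda}=\mathcal L_\ell^{q,\lambda}$, with equivalent norms.*

### Previous work

The single-valued theory is due to Campanato [C]. For general $Q$ and convex $\Omega$, Theorem 1 is the main theorem of Minter [M, Theorem 2.1], and his is the only proof I know. It follows the coefficients of best approximating polynomials through seven lemmas. The last of these proves differentiability by a downward induction that tracks several permutations at once. The proof also imports De Giorgi's polynomial inequality from [C], and uses Almgren's bi-Lipschitz embedding to obtain a Lebesgue differentiation theorem. A separate argument then lowers the degree from $k$ to $\ell$.

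More recently, Aiex [Ai] proved that the various first-order definitions of $Q$-valued $C^1$ and $C^{1,\alpha}$ functions, including one of Whitney type, are equivalent.

### What is new

Section 2 is the entire proof of Theorem 1, and it cites nothing. Three things make it short.

1. At a fixed point, the approximating polynomials form a sequence, so they can be relabelled one after another. After that, the argument takes place in the vector space $V_k$.
2. The sequence starts with a polynomial of degree at most $\ell$. Regularity and the reduction of degree then come from the same estimate.
3. Comparing whole Taylor polynomials at two points gives *one* permutation that matches *all* their derivatives. This replaces the differentiability induction.

Best approximations, Almgren's embedding, Lebesgue differentiation and convexity are not needed.

Several ingredients are known. Dyadic comparison of polynomials is Campanato's method. The route through pointwise Taylor polynomials and Whitney's compatibility conditions goes back, for $Q=1$, to Calderón and Zygmund [CZ]. The statement of the Lemma below is essentially [M, Lemma 2.1], and [Ai, §3] has a sup-norm version. We prove it from scratch, through a soft form of the Remez inequality.

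Section 3 is a supplement on Minter's boundary application. It plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

The asserted inequalities are invariant under dilation, so assume $d=1$. Each $\delta_{x,r}$ satisfies the triangle inequality, and
$$\delta_{y,r}\le 2^{n/q}\,\delta_{x,\rho}\qquad\text{if }B_r(y)\subset B_\rho(x)\text{ and }\rho\le2r.\tag{1}$$
On $V_k$ we use the norms
$$\|P\|_{x,r}=\sum_{h=0}^k r^h|D^hP(x)|.$$
Taylor's formula gives $\delta_{x,r}([P],[R])\le C\|P-R\|_{x,r}$. The converse holds after relabelling.

**Lemma.** *For $P,R\in V_k$, $x\in\overline\Omega$ and $0<r\le1$,*
$$\min_{\sigma\in S_Q}\|\sigma P-R\|_{x,r}\le C\,\delta_{x,r}([P],[R]).$$

*Proof.* Put $\eta=A/(2\cdot Q!)$. There is $\varepsilon>0$ such that
$$\big|\{y\in B_1(0):|p(y)|<\varepsilon\|p\|_{0,1}\}\big|\le\eta\qquad\text{for all }p\in V_k.$$
Otherwise there are $p_i$ of norm $1$ with $|p_i|<1/i$ on subsets of $B_1(0)$ of measure greater than $\eta$. A subsequence converges uniformly to some $p\neq0$, and $|B_1(0)\cap\{|p|<\tau\}|\ge\eta$ for every $\tau>0$. This is impossible, because the zero set of $p$ is null.

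Translate and dilate this statement to $B_r(x)$, and apply it to the $Q!$ polynomials $\sigma P-R$. Removing their exceptional sets from $\Omega\cap B_r(x)$ leaves a set of measure at least $Ar^n/2$, on which
$$\mathcal G([P],[R])=\min_\sigma|\sigma P-R|\ge\varepsilon\min_\sigma\|\sigma P-R\|_{x,r}.$$
Integrate the $q$-th power over that set. ∎

Taking $k=1$ and $r\to0$ in the Lemma also shows that derivatives and jets are unique.

Now let $u\in\mathcal L_k^{q,\lambda}$, and fix any number
$$K>\max\Big\{N_k(u),\ \inf_{P\in V_\ell}\|\mathcal G(u,[P])\|_{L^q(\Omega)}\Big\}.$$
This maximum is at most $N_\ell(u)$, and also at most $N_k(u)+\|u\|_{L^q}$. The inequality $N_k\le N_\ell$ is trivial. It therefore suffices to prove that $u\in C^{\ell,\alpha}$ and that $N_\ell(u)+[u]_{\ell,\alpha}\le CK$.

**Step 1: a Taylor polynomial at each point.** Fix $x\in\overline\Omega$ and put $r_j=2^{-j}$. By the choice of $K$, there are $P_0\in V_\ell$ and $P_1,P_2,\ldots\in V_k$ with
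$$\delta_{x,r_j}(u,[P_j])\le Kr_j^s.$$
By (1) and the triangle inequality, $\delta_{x,r_{j+1}}([P_{j+1}],[P_j])\le CKr_j^s$. Using the Lemma, permute the components of $P_1$, then those of $P_2$, and so on, so that
$$|D^hP_{j+1}(x)-D^hP_j(x)|\le CKr_j^{s-h}\qquad(j\ge0,\ 0\le h\le k).$$
Sum these inequalities in one of two directions.

- If $h\le\ell$, then $s-h>0$, so $D^hP_j(x)$ converges as $j\to\infty$. Its distance from the limit is at most $CK\sum_{i\ge j}r_i^{s-h}\le CKr_j^{s-h}$.
- If $h>\ell$, then $s-h<0$ and $D^hP_0=0$. Hence $|D^hP_j(x)|\le CK\sum_{i<j}r_i^{s-h}\le CKr_j^{s-h}$.

Let $T_x\in V_\ell$ be the polynomial whose derivatives at $x$ are the limits from the first case. Together the two cases say that $\|P_j-T_x\|_{x,r_j}\le CKr_j^s$. Consequently
$$\delta_{x,r}(u,[T_x])\le CKr^s\tag{2}$$
for $r=r_j$. This extends to all $r\le1$ by (1), and to $r>1$ because then $\delta_{x,r}\le\delta_{x,1}$. In particular $N_\ell(u)\le CK$.

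**Step 2: comparing two points.** Let $x,y\in\overline\Omega$ and $r=|x-y|>0$. By (1) and (2),
$$\delta_{y,r}([T_x],[T_y])\le 2^{n/q}\delta_{x,2r}(u,[T_x])+\delta_{y,r}(u,[T_y])\le CKr^s.$$
The Lemma gives a single permutation $\sigma$ such that
$$|D^h(\sigma T_x-T_y)(y)|\le CK|x-y|^{s-h}\qquad\text{for all }h\le\ell.\tag{3}$$

**Step 3: reading off the conclusion.** Let $L$ be a constant-coefficient linear differential operator of order $h\le\ell$, possibly tensor-valued, such as $D^h$ or $(\mathrm{id},D,\dots,D^h)$. Let it act on each of the $Q$ components, and define
$$u_L(y)=[(LT_y)(y)],\qquad y\in\overline\Omega.$$
Since $L$ commutes with permutations and $|x-y|\le1$, (3) gives
$$\mathcal G\big(u_L(y),[(LT_x)(y)]\big)\le C_LK|x-y|^{s-h}.\tag{4}$$
This has three consequences.

*(a) Every $u_L$ is $\alpha$-Hölder on $\overline\Omega$.* The Lemma with $R=0$, together with (2), gives $\|T_x\|_{x,1}\le C(K+\|u\|_{L^q})$. So the polynomials $LT_x$ are bounded and Lipschitz on $\overline\Omega$, uniformly in $x$. As $s-h\ge\alpha$, (4) yields
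$$\|u_L\|_{C^{0,\alpha}}\le C_L(K+\|u\|_{L^q}).\tag{5}$$
For $L=D^\ell$ the polynomial $LT_x$ is constant, and (4) reads $\mathcal G(u_L(y),u_L(x))\le CK|x-y|^\alpha$.

*(b) If $h<\ell$, then $u_L$ is differentiable, with $Du_L=u_{DL}$ and $ju_L=u_{(L,DL)}$.* Indeed, the right side of (4) is then $o(|x-y|)$. So is the difference between $LT_x$ and its affine Taylor polynomial at $x$.

*(c) $u=u_{\mathrm{id}}$ almost everywhere.* By (2) and (4), $\delta_{x,r}(u,u_{\mathrm{id}})\le CKr^s$. Cover $\Omega$ by at most $Cr^{-n}$ balls of radius $r\le 1$ centred in $\Omega$. This gives $\int_\Omega\mathcal G(u,u_{\mathrm{id}})^q\le CK^qr^{sq}$, which tends to $0$ with $r$.

By (b) and (c), the iterated derivatives and jets of $u$ up to order $\ell$ exist and are among the maps $u_L$, with $D^\ell u=u_{D^\ell}$. By (a), $u\in C^{\ell,\alpha}(\overline\Omega)$ and $[u]_{\ell,\alpha}\le CK$. This proves Theorem 1. ∎

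## 3. Supplement: boundary regularity

Minter applies Theorem 1 to *blow-up classes* on a half-ball. These are families of tuples of $q_i$-valued harmonic functions satisfying seven axioms $(\mathfrak B1)$–$(\mathfrak B7)$. His Theorem 3.1 asserts $C^{1,\beta}$ regularity up to the flat boundary, for some $\beta>0$. The proof uses a Hardt–Simon inequality, an $\varepsilon$-regularity axiom, dimension reduction, and a classification hypothesis since proved by Stanbury [S]. It reflects across the boundary only after $C^1$ regularity there is known.

We show that one can reflect first. This gives the regularity from $(\mathfrak B1)$–$(\mathfrak B3)$ alone, with an explicit exponent. Our estimate contains a norm of the boundary values that is absent from the estimate stated in [M]. Section 3.2 shows that this term cannot be dropped under the axioms as written.

### 3.1. A direct proof

Let $n\ge2$ and write $x=(t,x')$, $B_r^+=B_r\cap\{t>0\}$ and $\Gamma=B_1\cap\{t=0\}$. For a $Q$-valued function $v$, let $v_a$ be the average of its values, and put $w=v-v_a$.

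**Theorem 2.** *Let $0<\beta<1$ and $s=1+\beta$. Let $v\in C^1\cap L^2(B_1^+;\mathcal A_Q(\mathbb R^m))$ satisfy the following.*

1. *Off a relatively closed set $Z\subset B_1^+$ with $\mathcal H^{n-1}(Z)=0$, $v$ is locally given by $Q$ harmonic functions.*
2. *For each $x\in Z$, $\int_{B_r(x)}|w|^2=O(r^{n+2s})$ as $r\to0$.*
3. *For some smooth $\kappa:\Gamma\to\mathbb R^m$, $r^{-n}\int_{B_r^+(z)}|v-\kappa(z)|^2\to0$ as $r\to0$, locally uniformly in $z\in\Gamma$.*

*Then $v,w\in C^{1,\beta}(\overline{B_{1/8}^+})$. With $C=C(n,m,Q,\beta)$, their norms there satisfy*
$$\|w\|_{C^{1,\beta}}\le C\|w\|_{L^2(B^+_{1/2})},\qquad \|v\|_{C^{1,\beta}}\le C\big(\|v\|_{L^2(B^+_{1/2})}+\|\kappa\|_{C^{1,\beta}(\Gamma\cap B_{1/4})}\big).$$

Each component of a member of a blow-up class satisfies these hypotheses with $\beta=1/\max(2,q_1,\dots,q_N)$. Conditions 1 and 2, with $Z$ the branch set, follow from the definition of "good" harmonic function in $(\mathfrak B2)$. Condition 3 follows from $(\mathfrak B3)$, which we read with the square on its left side, as it is used in [M].

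*Proof.* Expressions such as $|Dw|^2$ and $w\cdot Dw$ are summed over the sheets. They are single-valued, locally bounded in $B_1^+$, and smooth off $Z$.

**Step 1: preliminaries.** Suppose $X,g$ are locally bounded and $\operatorname{div}X=g$ off $Z$. Then the identity holds weakly in $B_1^+$. To see this, cover a compact part of $Z$ by finitely many balls with $\sum r_i^{n-1}$ small, and cut the test function off near them. In particular, $v_a$ is harmonic.

The function $|w|$ is continuous, subharmonic off $Z$, and zero on $Z$ by condition 2. Hence it is subharmonic. For $z=(0,x')\in\Gamma$, apply the mean value inequality to $|w|$ and $|v_a-\kappa(z)|$ on $B_t((t,x'))\subset B_{2t}^+(z)$. Condition 3 shows that $w$ and $v_a$ extend continuously to $\Gamma$, with values $0$ and $\kappa$.

Compare $|w|$ on $B_{7/8}^+$ with the harmonic function having the same boundary values. That function is smooth across $\Gamma$ by Schwarz reflection. So, for some finite $M$,
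$$|w|\le Mt\quad\text{on }B_{3/4}^+.$$

**Step 2: the tangential energy vanishes at $\Gamma$.** Let $D'$ be the derivative in $x'$. Direct computation off $Z$, and Step 1, give the weak identity
$$\Delta\frac{|w|^2}{t}=\frac2t\Big(|D'w|^2+\Big|\partial_tw-\frac wt\Big|^2\Big)\quad\text{in }B_1^+.$$
Let $\chi_\varepsilon=\chi(|t|/\varepsilon)$, where $\chi$ is a smooth nondecreasing function equal to $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Test the identity with $\varphi\chi_\varepsilon$, where $0\le\varphi\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. Since $|w|^2/t\le M^2t$, the integrals $\int t^{-1}|w|^2\Delta(\varphi\chi_\varepsilon)$ stay bounded as $\varepsilon\to0$.

By Fatou's lemma, the right side of the identity is integrable on $B_{1/2}^+$. Therefore $|Dw|\in L^2(B_{1/2}^+)$, and
$$\int_{B_{1/2}^+\cap\{t<2\varepsilon\}}|D'w|^2=o(\varepsilon),\qquad\int_{B_{1/2}^+\cap\{t<2\varepsilon\}}|Dw|^2=O(\varepsilon).\tag{6}$$

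**Step 3: reflection.** Extend $w$ by $w(-t,x')=-w(t,x')$, negating every sheet. Put $S_{ab}=2\partial_aw\cdot\partial_bw-\delta_{ab}|Dw|^2$. By Step 1, the identities
$$D|w|^2=2w\cdot Dw,\qquad\operatorname{div}(w\cdot Dw)=|Dw|^2,\qquad\operatorname{div}S=0\tag{7}$$
hold weakly on both sides of $\Gamma$. We claim that they hold in all of $B_{1/2}$.

Each of their components has the form $\operatorname{div}X=g$ with $X,g\in L^1(B_{1/2})$. Test with $\varphi\chi_\varepsilon$, where now $\varphi\in C_c^\infty(B_{1/2})$. We must show that $\int\varphi X_1\partial_t\chi_\varepsilon\to0$.

If $X_1$ is $|w|^2$, $w\cdot\partial_tw$, or $S_{1b}$ with $b\ge2$, this follows from $|w|\le M|t|$, (6) and Cauchy–Schwarz. The remaining case is $X_1=S_{11}$, which is even in $t$. Since $\partial_t\chi_\varepsilon$ is odd, only the odd part of $\varphi$ contributes. That part is $O(\varepsilon)$ on $\{|t|<2\varepsilon\}$, so (6) again gives the claim.

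**Step 4: uniform decay on $Z$.** We use the Weiss form [W] of Almgren's monotonicity computation [Al]. For $x\in Z\cap B_{1/4}$ and $r<1/4$, put
$$H(r)=\int_{\partial B_r(x)}|w|^2,\qquad E(r)=\int_{B_r(x)}|Dw|^2.$$
Testing (7) with radial functions and radial vector fields gives, weakly in $r$,
$$E=\int_{\partial B_r(x)}w\cdot\partial_\nu w,\qquad H'=\frac{n-1}rH+2E,\qquad E'=\frac{n-2}rE+2\int_{\partial B_r(x)}|\partial_\nu w|^2.$$
So $f(r)=r^{1-n-2s}H(r)$ satisfies
$$(rf')'=4r^{2-n-2s}\int_{\partial B_r(x)}\Big|\partial_\nu w-\frac srw\Big|^2\ge0.$$
If $f'$ were negative somewhere, then $rf'\le-c<0$ near $0$, and so $f(r)\to\infty$ as $r\to0$. This contradicts condition 2, because
$$r^{-n-2s}\int_{B_r(x)}|w|^2=\int_0^1\tau^{n-1+2s}f(\tau r)\,d\tau.$$
Thus $f$ is nondecreasing, and so is the last expression. With $W=\|w\|_{L^2(B_{1/2}^+)}$, we obtain
$$\int_{B_r(x)}|w|^2\le CW^2r^{n+2s}\qquad(0<r\le1/4).\tag{8}$$

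**Step 5: the Campanato bound.** Let $x\in\overline{B_{1/8}^+}$, $0<r\le1/4$ and $\rho=\min\{\operatorname{dist}(x,Z),1/8\}$.

If $r\ge\rho/2$, then (8) also holds for this $x$ and $r$, with a larger $C$. This is trivial for $r\ge1/32$. For smaller $r$, we have $B_r(x)\subset B_{4r}(y)$ for some $y\in Z\cap B_{1/4}$. So in this case we approximate $w$ by the zero polynomial.

Suppose $r<\rho/2$. The set $B_\rho(x)\cap\{t>0\}$ is convex and misses $Z$. Local harmonic sheets are unique up to order, by analyticity, so they continue to $Q$ harmonic functions on this set. By Schwarz reflection, they extend to harmonic sheets of $w$ on $B_\rho(x)$. Interior estimates, and the previous case at radius $\rho$, bound their second derivatives on $B_{\rho/2}(x)$ by $CW\rho^{s-2}$. On $B_r(x)$, they therefore differ from their affine Taylor polynomials by at most $CW\rho^{s-2}r^2\le CWr^s$.

Hence $N_1(w)\le CW$ on $\Omega=B_{1/8}^+$, with $q=2$. Theorem 1 and (5) give the assertion for $w$.

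For the harmonic function $v_a$, the classical boundary Schauder estimate [GT, Chapter 8] states that
$$\|v_a\|_{C^{1,\beta}(B_{1/8}^+)}\le C\big(\|v_a\|_{L^2(B_{1/2}^+)}+\|\kappa\|_{C^{1,\beta}(\Gamma\cap B_{1/4})}\big).$$
Adding the affine Taylor polynomial of $v_a$ to every sheet of the approximations above bounds $N_1(v)$. Theorem 1 and (5) finish the proof. ∎

### 3.2. The term involving $\kappa$ is necessary

We construct a class satisfying $(\mathfrak B1)$–$(\mathfrak B7)$ on which $\|v\|_{C^{1,\beta}(B^+_{1/8})}\le C\|v\|_{L^2(B_1^+)}$ fails for every $\beta>0$ and every $C$. The example concerns only the axioms. Blow-ups of varifolds may satisfy further estimates.

Take $n=2$ and single-valued scalar harmonic functions, so that $(\mathfrak B7)$ is vacuous. Put $\zeta=t+ix'$ and $R=|\zeta|$. Let $\mathcal F$ consist of the harmonic polynomials of degree at most $2$ and the functions
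$$v=a+\operatorname{Re}\big(b\zeta+c\mu^{-1}e^{-\mu\zeta}\big),\qquad a\in\mathbb R,\quad b,c\in\mathbb C,\quad|c|\le|b|,\quad\mu>0.$$
This family is invariant under scalar multiplication, dilation, translation in $x'$ and addition of constants. It is also invariant under subtraction of the affine Taylor polynomial $\ell_v$ at $0$, which replaces $b$ by $c$. Hence
$$\mathfrak B=\{v\in\mathcal F:\|v\|_{L^2(B_1^+)}\le1\}$$
satisfies $(\mathfrak B1)$, $(\mathfrak B2)$ and the closure axiom $(\mathfrak B5)$.

We claim that, uniformly on $\mathcal F$,
$$\|v\|_{C^1(B_1^+)}^2+\int_{B_1^+}\Big(\partial_R\frac{v-v(0)}R\Big)^2\le C\int_{B_1^+}v^2.\tag{9}$$

First let $\mu\ge\mu_0$, with $\mu_0$ large. The exponential term has modulus at most $|b|/\mu_0$, so $|a|+|b|\le C\|v\|_{L^2}$. This gives the $C^1$ bound. By scaling, the integral on the left of (9) is at most
$$|c|^2\int_{\{t>0\}}\Big|\partial_R\frac{e^{-\zeta}-1}R\Big|^2.$$
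The last integral is finite, since its integrand is bounded near $0$ and is at most $2e^{-2t}R^{-2}+8R^{-4}$.

In the remaining cases, $v$ lies in the span of $1,t,x',\operatorname{Re}g_\mu,\operatorname{Im}g_\mu$ for some $\mu\in[0,\mu_0]$, where
$$g_\mu=\mu^{-2}(e^{-\mu\zeta}-1+\mu\zeta),\qquad g_0=\zeta^2/2.$$
These five functions are linearly independent and depend continuously on $\mu$ in $C^2$. So $\|v\|_{C^2}\le C\|v\|_{L^2}$, and (9) follows.

Apply (9) to the boundary-centred rescalings $\tilde v$ of $v$, to $\tilde v-\tilde v(0)$, and to $\tilde v-\ell_{\tilde v}$. This gives the boundary estimates $(\mathfrak B3)$, with $\kappa=v|_\Gamma$, and the Hardt–Simon inequality $(\mathfrak B4)$.

By (9), every sequence in $\mathfrak B$ has a subsequence converging uniformly and weakly in $W^{1,2}$. We may also assume that $\mu$ converges in $[0,\infty]$. If $\mu\to\infty$, the limit function is affine. If $\mu\to0$, it is a harmonic polynomial of degree at most $2$. Otherwise the parameters $a,b,c$ converge. In each case the limit lies in $\mathfrak B$, which is the compactness axiom $(\mathfrak B6)$.

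Finally, $\tfrac14(t+\mu^{-1}\operatorname{Re}e^{-\mu\zeta})\in\mathfrak B$ for all $\mu\ge1$. Its tangential derivative on $\Gamma$ is $-\tfrac14\sin(\mu x')$, whose $\beta$-Hölder constant tends to infinity with $\mu$.
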